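\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\hf}[1]{\hat{\mathfrak{#1}}}
\newcommand{\G}{\mathbf G}
\newcommand{\R}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\bq}{\bar{\mathfrak q}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Extension and subellipticity on orbits]{Holomorphic extension and
subellipticity on orbits of real forms in complex flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be any orbit of a real form $\G$ in a complex flag manifold. We give
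necessary and sufficient conditions, in terms of certain \emph{convex}
gradings of the Lie algebra of $\G$, for the main local properties of the
$CR$ functions on $M$. The tangential Cauchy--Riemann system is subelliptic
if and only if there is no convex grading. Holomorphic extension to full
neighborhoods and the strong maximum modulus principle are both equivalent to
the absence of convex gradings of order at most one. The two criteria agree
for classical groups and for minimal orbits, where they can be read from the
cross-marked Satake diagram. They differ on an orbit of the split form
of~$F_4$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A real form $\G$ of a complex semisimple Lie group $\hat\G$ has finitely many
orbits in a flag manifold of $\hat\G$. Exactly one of them, the \emph{minimal
orbit}, is compact (\cite{W}). These orbits provide many homogeneous $CR$
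manifolds of high codimension with degenerate Levi forms, and they have guided
the search for good notions of weak pseudoconcavity.

Altomani, Medori and Nacinovich \cite{AMN1} described the minimal orbits by
cross-marked Satake diagrams. Their results on finite type, nondegeneracy and
global $CR$ functions have since been refined and extended to other orbits
(\cite{AMN2}, \cite{Al}, \cite{MMN1}, \cite{MMN2}; see \cite{MMM} for the
orbits of $G_2$). We are concerned with their Theorem~13.4, which lists the
minimal orbits that are essentially pseudoconcave in the sense of \cite{HN}.
That condition is important because it implies a subelliptic estimate, the
smoothness of $CR$ distributions, the maximum modulus principle and, as was
shown later (\cite{AHNP2}, \cite{NP1}), holomorphic extension of $CR$
functions to full neighborhoods. It is, however, only a sufficient condition.

The closest later work is that of Altomani, Hill, Nacinovich and Porten
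\cite{AHNP1}. They found a weaker sufficient condition for subellipticity,
classified the minimal orbits that satisfy it, and stated a conjecture which
would make it necessary at generic points. Nacinovich and Porten proved that
the extension property is equivalent to the smoothness of all $CR$
distributions (\cite{NP1}), and gave further sufficient conditions
(\cite[\S3]{NP2}, see also \cite{NP3}). As pointed out in \cite{NP1}, a
geometric characterization of the extension property is lacking even for real
analytic hypersurfaces.

Here we obtain conditions that are both necessary and sufficient, for every
orbit $M$ of every real form. We single out, by a sign condition on root
vectors, certain gradings of the Lie algebra of $\G$. We call them
\emph{convex}, and attach to each a nonnegative integer, its \emph{order}. Our
main results (Theorems \ref{thm:sub} and \ref{thm:ext}) are the following.
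\begin{itemize}
\item \emph{$M$ is subelliptic if and only if it has no convex grading.}
\item \emph{The extension property, the smoothness of $CR$ distributions and
the strong maximum modulus principle are equivalent on $M$. They hold if and
only if $M$ has no convex grading of order $\le1$.}
\end{itemize}
The first statement shows that the condition of \cite{AHNP1} is necessary for
subellipticity on all orbits. The second goes beyond that condition also as a
sufficient criterion. It yields a homogeneous $CR$ manifold on which all $CR$
distributions extend holomorphically, although no subelliptic estimate holds
at any point.

In \S2, 3 we fix the notation and introduce convex gradings. In \S4 we
associate to a convex grading a holomorphic support function, and in \S5 we
prove the criterion for subellipticity.

In \S6 we prove a propagation lemma for Lewy's operator. In \S7 we apply it to
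each root vector, to obtain the criterion for holomorphic extension.

In \S8 we show that the two criteria agree outside six exceptional real forms,
and give the example where they differ.

Finally, in \S9 we return to minimal orbits. We list those on which the local
properties fail, and solve the corresponding global extension problem.

\section{Preliminaries on orbits of real forms}

As in \cite{AMN1}, $\hat V$ is the complexification of a real vector space
$V$. Let $\hat\G$ be a connected complex semisimple Lie group, $\G$ a connected
real form with Lie algebra $\f g$, and $\mathbf Q$ a parabolic subgroup with
Lie algebra $\f q$. A bar denotes conjugation with respect to $\f g$. We set
\[
\f M=\hat\G/\mathbf Q,\qquad o=e\mathbf Q,\qquad M=\G\cdot o,\qquad
\f g_+=\f g\cap\f q .
\]
Every orbit has this form for a suitable $\mathbf Q$. It is a generic real
analytic $CR$ submanifold of $\f M$. We view the elements of $\hf g$ as left
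invariant complex vector fields on $\G$. A function on an open subset of $M$
is then $CR$ exactly when its pullback to $\G$ is annihilated by $\f q$.

We say that $M$:
\begin{itemize}
\item is \emph{subelliptic} if, for some neighborhood $U$ of $o$ and some
$\epsilon,C>0$,
\begin{equation}\label{eq:sub}
\|u\|_\epsilon^2\le C\big(\|\bar\partial_Mu\|_0^2+\|u\|_0^2\big)
\qquad\forall u\in C_0^\infty(U),
\end{equation}
where $\|\cdot\|_\epsilon$ is the Sobolev norm;
\item has the \emph{extension property} if every germ of $CR$ distribution is
the restriction of a germ of holomorphic function on $\f M$;
\item satisfies the \emph{strong maximum modulus principle} if a smooth $CR$
function is constant near any point where its modulus has a local maximum.
\end{itemize}

We fix a Cartan subalgebra $\f h$ of $\f g$ contained in $\f g_+$
(\cite[Lemma 5.3]{AMN1}); any choice will do. Let $\R$ be the root system of
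$(\hf g,\hf h)$, and $Z_\alpha$ a generator of the root space $\hf g^\alpha$.
Conjugation induces an isometric involution $\alpha\mapsto\bar\alpha$ of $\R$,
with $\bar Z_\alpha\in\hf g^{\bar\alpha}$. A root is \emph{real} if
$\bar\alpha=\alpha$ and \emph{imaginary} if $\bar\alpha=-\alpha$. The roots of
$\f q$ form a set
\begin{equation}\label{eq:Q}
\Q=\{\alpha\in\R\mid\alpha(A)\ge0\},
\end{equation}
for some $A\in\hf h$ on which all roots take real values.

Let $\B$ be a basis of $\R$ and $\Psi\subset\B$. The \emph{$\Psi$-height} of a
root is the sum of its coefficients on $\Psi$. The roots of nonnegative
$\Psi$-height define a parabolic subalgebra, and those of $\Psi$-height zero
its Levi factor. We shall use two standard facts (see \cite{Ko}).
\begin{itemize}
\item[(P1)] The root spaces of the roots having prescribed coefficients on
$\Psi$, not all zero, span an irreducible module over the Levi factor.
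\item[(P2)] A root of $\Psi$-height $-j\le-2$ is the sum of a root of
$\Psi$-height $-1$ and one of $\Psi$-height $1-j$.
\end{itemize}

\section{Convex roots and convex gradings}

When $\alpha+\bar\alpha$ is a root, we put
\[
T_\alpha=-i\,[Z_\alpha,\bar Z_\alpha].
\]
This vector spans the real line $\f g\cap\hf g^{\alpha+\bar\alpha}$, and is
determined by $\alpha$ up to a positive factor. Note that $T_{\bar\alpha}$ is a
negative multiple of $T_\alpha$. For minimal orbits, the signs of these vectors
were already compared in \cite[\S13]{AMN1}.

We call a root $\alpha\in\Q$ \emph{convex} if
\begin{itemize}
\item $\alpha+\bar\alpha\in\R\setminus\Q$, and
\item $T_\beta$ is a positive multiple of $T_\alpha$ for every $\beta\in\Q$
with $\beta+\bar\beta=\alpha+\bar\alpha$.
\end{itemize}
By \eqref{eq:Q}, the conjugate of a convex root is not in $\Q$.

A \emph{grading} is a nonzero $E\in\f h$ such that the \emph{degree}
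$\alpha(E)$ of every root is an integer. Conjugate roots have the same degree,
and $\f g=\bigoplus_j\f g_j$, where $\operatorname{ad}E=j$ on $\f g_j$. We say
that $E$ is a \emph{convex grading} of $M$ if all roots of $\Q$ of negative
degree are convex. Its \emph{order} is the least integer $d\ge0$ with
$\f q\subset\hf g_{\ge-d}$.

A nonzero component of a convex grading in a simple ideal of $\f g$ is again
convex, and its order is not larger. Thus our criteria can be checked on each
simple ideal separately.

\begin{lem}\label{lem:diag}
Let $\alpha,\beta,\gamma$ be roots such that $\alpha+\bar\alpha$,
$\beta+\bar\beta$, $\gamma+\bar\gamma$ are roots. If
$\alpha+\bar\beta=\gamma+\bar\gamma$, then $\alpha=\beta$.
\end{lem}
\begin{proof}
Call the three real roots $\delta_1,\delta_2,\delta$. Adding the hypothesis to
its conjugate gives $\delta_1+\delta_2=2\delta$. The Cartan integer
$\langle\delta,\delta_i^\vee\rangle=2\langle\gamma,\delta_i^\vee\rangle$ is
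even, and so, for the same reason, is $\langle\delta_i,\delta^\vee\rangle$.
For nonproportional roots the product of these integers is at most $3$. Hence
each $\delta_i$ is either $\pm\delta$ or orthogonal to $\delta$. Taking the
scalar product of $\delta_1+\delta_2=2\delta$ with $\delta$, we get
$\delta_1=\delta$, that is $\bar\alpha=\bar\beta$.
\end{proof}

\begin{lem}\label{lem:par}
Let $\f s$ be a subalgebra of $\f g$ such that $\hf s$ contains $\hf h$ and
$Z_\alpha$ for every nonconvex $\alpha\in\Q$. Then:
\begin{itemize}
\item[(i)] $\hf s$ is parabolic, and so is defined by a basis $\B$ of $\R$ and
a subset $\Psi\subset\B$;
\item[(ii)] there is an automorphism $\iota$ of the Dynkin diagram, with
$\iota^2=1$ and $\iota(\Psi)=\Psi$, such that $\bar\alpha$ and $\iota\alpha$
have the same coefficients on $\Psi$ for all $\alpha\in\R$;
\item[(iii)] for $\psi\in\Psi$, the element $E_\psi$ on which $\psi$ and
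$\iota\psi$ take the value $1$, and the other simple roots vanish, is a convex
grading.
\end{itemize}
\end{lem}
\begin{proof}
If $(\alpha+\bar\alpha)(A)\ge0$, then one of $\alpha,\bar\alpha$ belongs to
$\Q$ and is not convex. Hence $\hf s$ contains the parabolic subalgebra defined
by $A+\bar A$. This proves (i).

The bases $\B$ and $\bar\B$ define two Borel subalgebras of $\hf s$. So
$w\bar\B=\B$ for some $w$ in the Weyl group of the Levi factor. Set
$\iota\alpha=w\bar\alpha$. This automorphism of $\R$ preserves $\B$ and the
roots of $\hf s$, and hence $\Psi$. Its square is in the Weyl group and
preserves $\B$, so it is the identity. As $w$ does not change the coefficients
on $\Psi$, we obtain (ii).

By (ii), $\bar\alpha(E_\psi)=\alpha(E_\psi)$ for all $\alpha$, so that
$E_\psi\in\f h$. A root of $\Q$ which is negative on $E_\psi$ is not a root of
$\hf s$, and is therefore convex.
\end{proof}

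In particular, there is a convex grading of order $0$ exactly when $\f q+\bq$
generates a proper subalgebra, that is when $M$ is not of finite type.

\section{Support functions}

Let $E$ be a convex grading, and put $\f n=\f g_{<0}$, $\f s=\f g_{\ge0}$. No
root of $\f q\cap\bq$ is convex, so $\f g_+\subset\f s$. Choose a graded
complement $\f c$ of $\f g_+$ in $\f s$, and a scalar product on $\f g$ making
the $\f g_j$ orthogonal. Then
\begin{equation}\label{eq:chart}
x(V,Y)=\exp V\exp Y\cdot o,\qquad V\in\f n,\ Y\in\f c,
\end{equation}
defines coordinates on $M$ near $o$. The following function is a Levi
polynomial adapted to the grading.

\begin{lem}\label{lem:supp}
There is a holomorphic function $f$ near $o$ in $\f M$, with $f(o)=0$, such
that, for some $c>0$ and all small $V$,
\begin{equation}\label{eq:f1}
\im f(x(V,0))\ge c|V|^2 .
\end{equation}
If $E$ has order $\le1$, we can also arrange that, for all small $V$ and $Y$,
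\begin{equation}\label{eq:f2}
\im f(x(V,Y))\ge c|V|^2 .
\end{equation}
\end{lem}
\begin{proof}
The roots of $\f l=\f q\cap\hf n$ are convex. Hence
$\hf n=\f l\oplus\bar{\f l}\oplus\hf r$, where $\f r\subset\f n$ and $\hf r$ is
the sum of the remaining root spaces. Let $\Delta$ be the set of all
$\alpha+\bar\alpha$ with $\alpha$ a root of $\f l$. By convexity there is a
linear form $\phi$ on $\hf g$ with $\phi(T_\alpha)>0$ for all roots $\alpha$ of
$\f l$, which vanishes on $\hf h$ and on $\hf g^\beta$ for
$\beta\notin\Delta$. It is real on $\f g$ and vanishes on $\f q$. By Lemma
\ref{lem:diag},
\begin{equation}\label{eq:levi}
\phi([Z,\bar Z])=i\sum\nolimits_\alpha|z_\alpha|^2\phi(T_\alpha)
\qquad\text{for } Z=\sum\nolimits_\alpha z_\alpha Z_\alpha\in\f l .
\end{equation}

Let $\f m=\bar{\f l}\oplus\hf r$, and let $\f m'$ be a complement of
$\f q\cap\hf s$ in $\hf s$. The map $(X,X')\mapsto\exp X\exp X'\cdot o$, for
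$X\in\f m$ and $X'\in\f m'$, is a holomorphic chart of $\f M$ at $o$. In this
chart the local orbit of $\exp\hf s$ through $o$ is $\{X=0\}$. Writing
$X=X_1+X_2$ with $X_1\in\bar{\f l}$, $X_2\in\hf r$, we define
\[
f=\phi(X)-\tfrac12\phi([X_2,X_1])+i\,(X_2,X_2),
\]
where $(\cdot,\cdot)$ is the complex bilinear extension of the scalar product.

Let $V=Z+\bar Z+R\in\f n$ be small, with $Z\in\f l$, $R\in\f r$. We can write
$\exp V=\exp X\exp Z'$ with $X\in\f m$, $Z'\in\f l$, so that $x(V,0)$ has
coordinates $(X,0)$. Up to $O(|V|^2)$ we have $X=\bar Z+R$ and $Z'=Z$. The
Campbell--Hausdorff formula gives
\[
\phi(X)=\phi(V)-\tfrac12\phi([\bar Z+R,Z])+O(|V|^3).
\]
Since $\phi(V)$ and $\phi([R,Z+\bar Z])$ are real,
\[
\im f(x(V,0))=\tfrac12\im\phi([Z,\bar Z])+|R|^2+O(|V|^3).
\]
Together with \eqref{eq:levi}, this proves \eqref{eq:f1}.

Suppose now that the order is $\le1$. Then all roots of $\Delta$ have degree
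$-2$, so $\phi$ vanishes on $\hf g_{\ge-1}$. For small $Y\in\f c$, the point
$p=x(0,Y)$ lies in $\{X=0\}$, so $f(p)=0$. Its isotropy algebra
$\f q_p=\Ad(\exp Y)\f q$ is contained in $\hf g_{\ge-1}$. Consider $df(p)$ as
a linear form on $\hf g$, through $T_p\f M=\hf g/\f q_p$. It agrees with
$\phi$ on $\f m$, and both forms vanish on $\hf s+\f q_p$. As
$\hf g=\f m+\hf s+\f q_p$, they coincide. In particular $df(p)$ is real on
$\f n$.

Thus $V\mapsto\im f(x(V,Y))$ vanishes at $V=0$ together with its differential,
for every small $Y$. Its Hessian is positive definite for $Y=0$, and hence for
small $Y$. This proves \eqref{eq:f2}.
\end{proof}

\section{Subellipticity}

\begin{thm}\label{thm:sub}
An orbit $M$ is subelliptic if and only if it has no convex grading.
\end{thm}
\begin{proof}
Assume that there is no convex grading. We integrate by parts as in \cite{HN}
and \cite[\S2]{AHNP1}. For $v\in C_0^\infty(\G)$ put
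$N(v)^2=\|v\|_0^2+\sum\|L_jv\|_0^2$, where $(L_j)$ is a basis of $\f q$ and we
use Haar measure. For all $Z\in\hf g$,
\begin{equation}\label{eq:parts}
\|\bar Zv\|_0^2=\|Zv\|_0^2-([Z,\bar Z]v,v)_0 .
\end{equation}
Let $\alpha\in\Q$ be nonconvex. Then either $[Z_\alpha,\bar Z_\alpha]\in\f q$,
or $[Z_\alpha,\bar Z_\alpha]+c\,[Z_\beta,\bar Z_\beta]=0$ for some $\beta\in\Q$
and $c>0$. In both cases \eqref{eq:parts} yields
$\|\bar Z_\alpha v\|_0\le CN(v)$. So $\|Xv\|_0\le CN(v)$ when $X$ is the real
or imaginary part of such a $Z_\alpha$, or belongs to a basis of $\f h$.

By Lemma \ref{lem:par}, these real vector fields $X$ generate $\f g$.
H\"ormander's estimate \cite{Ho1} for bracket generating fields,
$\|v\|_\epsilon\le C(\|v\|_0+\sum\|Xv\|_0)$, then gives
$\|v\|_\epsilon\le CN(v)$ for $v$ supported near $e$. We obtain \eqref{eq:sub}
by taking $v=u\otimes\chi$ in a local trivialization of $\G\to M$, with a fixed
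cut-off function $\chi$ on the fiber.

Conversely, let $E$ be a convex grading, and keep the notation of \S4. Since we
only have \eqref{eq:f1}, we let the support function depend on $Y$. Every real
linear form on a complex vector space is the imaginary part of a complex linear
form. Working in a holomorphic chart, we can therefore find complex linear
forms $\Lambda_Y$, smooth in $Y$ and with $\Lambda_0=0$, such that for
\[
F(z,Y)=f(z)-f(x(0,Y))-\Lambda_Y\big(z-x(0,Y)\big)
\]
the function $V\mapsto\im F(x(V,Y),Y)$ is critical at $V=0$. By \eqref{eq:f1}
there are $c,C>0$ and an arbitrarily small $\rho>0$ with
\begin{equation}\label{eq:F}
c|V|^2\le\im F(x(V,Y),Y)\le C|V|^2\qquad\text{for }|V|,|Y|\le\rho .
\end{equation}

For $r\ge1$ let $a_r=\exp(-rE)$, and write $a_rV$ for $\Ad(a_r)V$. As $a_r$
fixes $o$, we have $a_r\cdot x(V,Y)=x(a_rV,a_rY)$. If $m$ is the largest degree
of a root, then
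\[
e^r|V|\le|a_rV|\le e^{mr}|V|,\qquad |a_rY|\le|Y| .
\]
Take a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,\rho/2]$ and
supported in $[0,\rho)$. With $\mu=4mr/(c\rho^2)$, we define at $x=x(V,Y)$
\[
u_r(x)=\chi(|a_rV|)\,\chi(|Y|)\,\exp\big(i\mu F(a_r\cdot x,a_rY)\big).
\]
This function is supported in $\{|a_rV|\le\rho,\ |Y|\le\rho\}$, a set of
measure $\omega_r=O(e^{-r})$. By \eqref{eq:F}, the exponential has modulus
$\le1$.

Let $L$ be a fixed smooth vector field of type $(0,1)$ on $M$. We estimate the
three terms of $Lu_r$. The derivative of $\chi(|a_rV|)$ is $O(e^{mr})$, and on
its support the exponential is at most $e^{-\mu c\rho^2/4}=e^{-mr}$. The
derivative of $\chi(|Y|)$ is bounded. Finally, $a_r$ is a biholomorphism and
$F$ is holomorphic in its first argument. Hence only the second argument
contributes to $L\big(F(a_r\cdot x,a_rY)\big)$, which is bounded uniformly in
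$r$. Thus $|Lu_r|=O(r)$, and
\[
\|\bar\partial_Mu_r\|_0^2+\|u_r\|_0^2=O(r^2\omega_r).
\]
On the other hand, for large $r$ we have $|u_r|\ge e^{-C}$ where
$|a_rV|\le\mu^{-1/2}$ and $|Y|\le\rho/2$. The measure of this set is comparable
to $r^{-n/2}\omega_r$, with $n=\dim\f n$. If \eqref{eq:sub} were true, the
Sobolev embedding $H^\epsilon\subset L^k$, for some $k>2$, would give
$(r^{-n/2}\omega_r)^{2/k}=O(r^2\omega_r)$. This is impossible, because
$\omega_r$ decays exponentially.
\end{proof}

\begin{rmk}
The nonconvex root vectors of $\f q$ lie in the distribution $\Theta$ of
\cite[\S2]{AHNP1}. The proof shows that, on a subelliptic orbit, the real parts
of the sections of $\Theta$ are already bracket generating. In particular the
sufficient condition of \cite{AHNP1} is necessary on all orbits.
\end{rmk}

\section{Lewy's operator with parameters}

We write $\WF(u)$ for the \emph{analytic} wave front set. We need three
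standard facts about a continuous function $u$.
\begin{itemize}
\item[(W1)] $(x_0,\xi_0)\notin\WF(u)$ if and only if the integral
\[
\int u(x')\,e^{-i\lambda\xi\cdot x'-\lambda|x-x'|^2/2}\,dx',
\]
over a compact neighborhood of $x_0$, decays exponentially as
$\lambda\to+\infty$, uniformly for $(x,\xi)$ near $(x_0,\xi_0)$
(\cite[\S6]{Sj}).
\item[(W2)] If $Pu=0$ for a differential operator $P$ with analytic
coefficients, the principal symbol of $P$ vanishes on $\WF(u)$
(\cite[Theorem 8.6.1]{Ho2}).
\item[(W3)] If $\WF(u)$ does not meet the conormal bundle of a real analytic
submanifold $N$, then every covector of $\WF(u|_N)$ is the restriction of one
of $\WF(u)$ (\cite[Theorem 8.5.1]{Ho2}).
\end{itemize}

The first part of the next lemma is classical. The second is an instance of the
propagation studied by Hanges--Treves \cite{HT} and Tr\'epreau \cite{Tr}. We
include a proof of the form that we need.

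\begin{lem}\label{lem:lewy}
Let $u$ be continuous near the origin of
$\mathbb R^m_y\times\mathbb C_z\times\mathbb R_t$, with
\begin{equation}\label{eq:lewy}
(\partial_{\bar z}-iz\,\partial_t)u=0 .
\end{equation}
Let $\eta,\zeta,\tau$ be the real variables dual to $y,z,t$.
\begin{itemize}
\item[(i)] At the origin, $\tau\ge0$ on $\WF(u)$.
\item[(ii)] Assume that $\zeta=\tau=0$ on all of $\WF(u)$. If the covector
$(\eta_0,0,0)$ belongs to $\WF(u)$ at the origin, then it belongs to $\WF(u)$
at $(0,z,t)$ for all small $z,t$.
\end{itemize}
\end{lem}
\begin{proof}
Put $w=t+i|z|^2$, and let $t$ take complex values. By Lewy's extension theorem
\cite{Le}, for a small $r>0$ and $|y|\le r$ the function $u(y,\cdot)$ extends
holomorphically in $(z,w)$ to the domain
\[
D=\{|z|<2r,\ |\re t|<3r,\ 0<\im t<2r\}.
\]
By the maximum principle the extension is bounded, and is continuous in all
variables up to $\im t=0$. For real $y,\eta$ the functions
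\[
I_\lambda(y,\eta;z,t)=\int_{|y'|\le r}u(y',z,t)\,
e^{-i\lambda\eta\cdot y'-\lambda|y-y'|^2/2}\,dy'
\]
are thus holomorphic on $D$ and uniformly bounded.

\smallskip\noindent\emph{Claim. Suppose that, for some $c\ge0$ and all
$(y,\eta)$ near $(0,\eta_0)$,
\begin{equation}\label{eq:hopf}
|I_\lambda|\le Ce^{-c\lambda\im t}\qquad\text{for }|z|\le r,\ |\re t|\le r,\
0\le\im t\le r .
\end{equation}
Then no covector $(\eta_0,\zeta_0,\tau_0)$ with $\tau_0<c$ belongs to $\WF(u)$
at the origin.}
\smallskip

Indeed, the integral in (W1) equals
\[
\int_{|z'|\le r}\int_{-r}^rI_\lambda(y,\eta;z',t')\,
e^{-i\lambda(\zeta\cdot z'+\tau t')-\lambda(|z-z'|^2+(t-t')^2)/2}\,dt'\,dz' .
\]
Choose $0<\kappa<r$ with $c-\tau\ge\kappa$ for $\tau$ near $\tau_0$. For
$t'=s+i\sigma$ with $0\le\sigma\le\kappa$, the integrand is bounded by
$C\exp\big(-\lambda(\kappa\sigma+(t-s)^2)/2\big)$. Replace $[-r,r]$ by the other
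three sides of the rectangle of height $\kappa$ above it. For $|t|\le r/2$ the
integrand is exponentially small on the new contour. This proves the Claim.

The case $c=0$ gives (i).

To prove (ii), suppose that $(\eta_0,0,0)$ is not in $\WF(u)$ at some point
$(0,z,t)$ with $|z|,|t|<r$. The same is then true for all $(z,t)$ in an open
subset $\Omega$ of $\{|z|,|t|<r\}\subset\mathbb C\times\mathbb R$. By the
assumption and (W3), $(0,\eta_0)\notin\WF(u(\cdot,z,t))$ for $(z,t)\in\Omega$.
By (W1), $\Omega$ is covered by the closed sets
\[
\big\{(z,t)\ \big|\ |I_\lambda|\le ne^{-\lambda/n}\text{ whenever }
\lambda\ge1,\ |y|+|\eta-\eta_0|\le1/n\big\},\qquad n\ge1 .
\]
By Baire's theorem one of them has an interior point.

The two constants theorem in the variable $t$ now shows that $I_\lambda$ decays
exponentially on a nonempty open subset of $D$, uniformly for $(y,\eta)$ near
$(0,\eta_0)$. By the three circles theorem the same holds on every compact
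subset of $D$, and in particular on $\{|z|\le r,\ |\re t|\le2r,\ \im t=r\}$. In
the rectangle $\{|\re t|<2r,\ 0<\im t<r\}$, the harmonic measure of the upper
side is at least a positive multiple of $\im t$ when $|\re t|\le r$. So the two
constants theorem gives \eqref{eq:hopf} with some $c>0$. By the Claim,
$(\eta_0,0,0)$ is not in $\WF(u)$ at the origin.
\end{proof}

\section{Holomorphic extension}

Let $u$ be a continuous $CR$ function on an open subset of $M$, and let
$\Sigma\subset T^*\G$ be the analytic wave front set of its pullback to $\G$.
In view of \S9, we also allow $u$ to be a $CR$ section of a holomorphic vector
bundle. Then $\Sigma$ is the union of the wave front sets of its components in
local holomorphic frames.

We identify $T^*\G$ with $\G\times\f g^*$ by left translations. Right
translation by $b$ then takes $(g,\xi)$ to $(gb,\xi\circ\Ad b)$. Let $W$ be the
projection of $\Sigma$ to $\f g^*$, and
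\[
\f t=\{X\in\hf g\mid\xi(X)=0\ \ \forall\xi\in W\}.
\]
Thus $u$ is real analytic if and only if $\f t=\hf g$.

Call a root $\alpha$ \emph{irregular} if both $\alpha+\bar\alpha$ and
$2\alpha+\bar\alpha$ are roots, and \emph{regular} otherwise. Since $\alpha$
and $\bar\alpha$ have the same length, irregular roots occur only in components
of type $G_2$. If $\alpha$ is regular and not real, then $Z_\alpha$,
$\bar Z_\alpha$ and $[Z_\alpha,\bar Z_\alpha]$ span the complexification of a
subalgebra $\f b_\alpha$ of $\f g$. Let $\mathbf B_\alpha$ be its analytic
subgroup.

\begin{lem}\label{lem:t}
The space $\f t$ is invariant under conjugation, contains $\f q+\bq$ and is
normalized by $\f q\cap\bq$. In particular it is the sum of $\hf h$ and of some
root spaces. If $\alpha\in\Q$ is regular and not real, then:
\begin{itemize}
\item[(i)] if $\alpha+\bar\alpha\in\R$, we have $\xi(T_\alpha)\ge0$ for all
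$\xi\in W$;
\item[(ii)] if $[Z_\alpha,\bar Z_\alpha]\in\f t$, each point of $\Sigma$ stays
in $\Sigma$ under right translation by all sufficiently small
$b\in\mathbf B_\alpha$, and $Z_\alpha,\bar Z_\alpha$ normalize $\f t$.
\end{itemize}
\end{lem}
\begin{proof}
As $W$ is real, $\bar{\f t}=\f t$, and $\f q\subset\f t$ by (W2). Suppose that
$X\in\f g$ is such that, for each $\xi\in W$, we have
$\xi\circ\Ad(\exp sX)\in W$ for small $s$. By differentiating we see that $X$
normalizes $\f t$. This applies to all $X\in\f g_+$, because a function pulled
back from $M$ is invariant under right translation by $\exp sX$. It also shows
that the second assertion of (ii) follows from the first.

Let $(g,\xi)\in\Sigma$. Parametrize $\G$ near $g$ by
$(y,b)\mapsto g\exp(y)\,b$, with $b\in\mathbf B_\alpha$ and $y$ in a complement
of $\f b_\alpha$ in $\f g$. The field $Z_\alpha$ acts only on $b$. We choose
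analytic coordinates on $\mathbf B_\alpha$ in which \eqref{eq:lewy} holds.

If $\alpha+\bar\alpha\in\R$, then $\f b_\alpha$ is a Heisenberg algebra, and we
can arrange that $Z_\alpha=\partial_{\bar z}-iz\partial_t$. Then
$T_\alpha=2\partial_t$. If $\alpha$ is imaginary, then $Z_\alpha$ defines a
complex structure on the local quotient of $\mathbf B_\alpha$ by
$\exp(\f b_\alpha\cap\f h)$. We take a holomorphic coordinate $z$ on the
quotient and a coordinate $t$ along the fibers. In the remaining case
$\f b_\alpha$ is Abelian of dimension $2$ and $Z_\alpha=\partial_{\bar z}$, and
we add a dummy variable $t$. In the last two cases $u$ is holomorphic in $z$
and independent of $t$.

Now (i) is Lemma \ref{lem:lewy}(i). Under the hypothesis of (ii) we have
$\f b_\alpha\subset\f t$, which means that $\zeta=\tau=0$ on $\Sigma$. Right
translations by $\mathbf B_\alpha$ preserve $y$, and hence the covectors
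$\eta_0\cdot dy$. So (ii) follows from Lemma \ref{lem:lewy}(ii).
\end{proof}

\begin{prop}\label{prop:key}
Every simple ideal of $\f g$ that is not contained in $\f t$ contains a convex
grading of order $\le1$.
\end{prop}
\begin{proof}
We only use the conclusions of Lemma \ref{lem:t} for the roots of the given
ideal. We may therefore assume that $\f g$ is simple and $\f t\ne\hf g$.

\smallskip
Suppose first that all roots are regular. Let $\alpha\in\Q$ be such that
$[Z_\alpha,\bar Z_\alpha]\notin\f t$. Then
$\alpha+\bar\alpha\in\R\setminus\Q$, and some $\xi\in W$ does not vanish on
$\hf g^{\alpha+\bar\alpha}$. By Lemma \ref{lem:t}(i), $\xi(T_\beta)>0$ for all
$\beta\in\Q$ with $\beta+\bar\beta=\alpha+\bar\alpha$. Hence $\alpha$ is convex.

Let $\hf s$ be the normalizer of $\f t$. By Lemma \ref{lem:t} and what we just
proved,
\begin{equation}\label{eq:out}
\alpha\in\Q,\ Z_\alpha\notin\hf s\quad\Longrightarrow\quad
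\alpha\text{ is convex and }T_\alpha\notin\f t .
\end{equation}
So Lemma \ref{lem:par} applies; let $\B,\Psi,\iota$ be as there. We have
$\Psi\ne\emptyset$, since otherwise $\f t$ would be an ideal containing
$\hf h$, and hence equal to $\hf g$. If $\f q\subset\hf s$, then every $E_\psi$
is a convex grading of order $0$.

Otherwise $\Q$ contains a root of negative $\Psi$-height. If a root of $\Q$ is
a sum of two roots, one of these is in $\Q$, by \eqref{eq:Q}. Hence (P2) shows
that $\Q$ contains a root $\alpha$ of $\Psi$-height $-1$. Let $\psi$ be the
element of $\Psi$ that occurs in $\alpha$, and grade $\f g$ by the convex
grading $E_\psi$. The root $\delta=\alpha+\bar\alpha$ has the same coefficients
on $\Psi$ as $-\psi-\iota\psi$, and $\hf g^\delta\not\subset\f t$ by
\eqref{eq:out}. We shall prove that
\begin{equation}\label{eq:goal}
\f t\subset\hf g_{\ge-1}.
\end{equation}
As $\f q\subset\f t$, this implies that $E_\psi$ has order $\le1$.

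First, $\hf g_{-2}$ is an irreducible $\hf g_0$-module. If $\iota\psi=\psi$,
this is (P1). If $\iota\psi\ne\psi$, it follows from (P1) once we know that no
root has coefficient $2$ on one of $\psi,\iota\psi$ and $0$ on the other. The
Dynkin diagram is connected, because $\alpha+\bar\alpha$ is a root, and so it
has type $A$, $D$ or $E_6$. The nodes moved by $\iota$ have coefficient $1$ in
the highest root, except for two neighbors of the branch node of $E_6$.
Removing one of these two leaves the other in a diagram of type $A_4$. This
proves irreducibility.

The subspace $\f t\cap\hf g_{-2}$ is stable under the Borel subalgebra of
$\hf g_0$ defined by $\B$. If it is nonzero, it therefore contains the highest
weight space $\hf g^{\delta_0}$ of $\hf g_{-2}$. The difference
$\delta_0-\delta$ is a sum of simple roots other than $\psi,\iota\psi$. Since
$\delta_0$ is a negative root, and $\delta$ has zero coefficients on
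$\Psi\setminus\{\psi,\iota\psi\}$, the roots $\delta_0$ and $\delta$ have the
same coefficients on $\Psi$. By (P1), applied to $\hf s$, we get
$\hf g^\delta\subset\f t$, a contradiction. Thus $\f t\cap\hf g_{-2}=0$.

As $\hf g_1\subset\hf s$, (P2) shows that if $\f t$ contains a root space of
degree $-j\le-3$, it also contains one of degree $1-j$. Hence \eqref{eq:goal}
follows by induction.

\smallskip
It remains to consider the case where there is an irregular root $\alpha$. Then
$\R$ is of type $G_2$ and consists of
\[
\pm(\alpha-\bar\alpha),\quad\pm\alpha,\quad\pm\bar\alpha,\quad
\pm(\alpha+\bar\alpha),\quad\pm(2\alpha+\bar\alpha),\quad
\pm(\alpha+2\bar\alpha).
\]
Replacing $\alpha$ by one of $\pm\alpha,\pm\bar\alpha$, we can assume that
$a=\alpha(A)$ and $b=\bar\alpha(A)$ satisfy $a\ge b$ and $a+b\ge0$. Define a
grading $E$ by $\alpha(E)=\bar\alpha(E)=1$. If $a+2b>0$, the only root of
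negative degree that can belong to $\Q$ is $-\bar\alpha$. If it does, it is
convex. So $E$ is convex, of order $\le1$.

If $a+2b\le0$, then $\Q$ contains $-\bar\alpha$ and
$\beta=-\alpha-2\bar\alpha$. Hence $\Q\cup\bar\Q$ contains every root, except
possibly $-\alpha-\bar\alpha$. Since $[Z_\beta,\bar Z_\beta]=0$, Lemma
\ref{lem:t}(ii) shows that $\f t$ also contains $[Z_\beta,Z_{\bar\alpha}]$,
which spans $\hf g^{-\alpha-\bar\alpha}$. Thus $\f t=\hf g$, and this case
cannot occur.
\end{proof}

In the following theorem, the equivalence of (i) and (ii) and the fact that
they imply (iii) are known for general embedded $CR$ manifolds (\cite{NP1},
\cite[\S2]{NP2}). What is new is the criterion (iv) and the converse
implication from (iii).

\begin{thm}\label{thm:ext}
For any orbit $M$ of a real form in a complex flag manifold, the following are
equivalent:
\begin{itemize}
\item[(i)] $M$ has the extension property;
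\item[(ii)] every germ of $CR$ distribution on $M$ is smooth;
\item[(iii)] $M$ satisfies the strong maximum modulus principle;
\item[(iv)] $M$ has no convex grading of order $\le1$.
\end{itemize}
\end{thm}
\begin{proof}
Assume (iv). By Proposition \ref{prop:key}, every continuous $CR$ function is
real analytic. Since $M$ is generic and real analytic, such a function extends
holomorphically (\cite[\S1.7]{BER}). Extension of all continuous $CR$ germs
implies extension of all germs of $CR$ distributions, by the Baouendi--Treves
representation of the latter as derivatives of the former (see
\cite[\S4]{NP1}). This proves (i).

Clearly (i) implies (ii). Assume (i), and let $u$ be a smooth $CR$ function
with $|u|\le u(p)=1$ near $p$. For each $n$, the function $(1-u)^{1/n}$ is $CR$,
being the uniform limit of $(1+s-u)^{1/n}$ as $s\to0^+$. It is therefore real
analytic, and $1-u$ vanishes at $p$ to order at least $n$. As $u$ is real
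analytic, $u=1$ near $p$. This proves (iii).

Finally, if (iv) fails, take $f$ satisfying \eqref{eq:f2}. Then $e^{if}$ is not
constant on $M$ near $o$, and its modulus has a local maximum at $o$. So (iii)
fails. The principal cube root $f^{1/3}$ is a continuous $CR$ function near $o$,
since it is the uniform limit of $(f+is)^{1/3}$. It vanishes at $o$, and its
modulus at $x(V,0)$ is at least $c^{1/3}|V|^{2/3}$. So (ii) fails too.
\end{proof}

\section{Comparison of the two criteria}

We use Cartan's labels for the real forms, as in the Appendix of \cite{AMN1}.

\begin{cor}\label{cor:comp}
Assume that $\f g$ has no simple ideal of type $\mathrm{E\,II}$,
$\mathrm{E\,V}$, $\mathrm{E\,VI}$, $\mathrm{E\,VIII}$, $\mathrm{E\,IX}$ or
$\mathrm{F\,I}$. Then an orbit is subelliptic if and only if it has the
extension property.
\end{cor}
\begin{proof}
By Theorems \ref{thm:sub} and \ref{thm:ext} we must show that, if there is a
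convex grading, there is one of order $\le1$. Lemma \ref{lem:par}, applied to
$\f g_{\ge0}$, gives a convex grading $E_\psi$. It lies in a simple ideal, and
its nonnegative part is a maximal parabolic subalgebra of $\f g$. Its largest
degree is therefore a coefficient of the highest restricted root of that ideal.

If $E_\psi$ has order $d\ge2$, there is a root $\alpha+\bar\alpha$ of degree
$-2d\le-4$. Then the ideal is not of the complex type, and its restricted root
system is $F_4$, $E_7$ or $E_8$. By \cite{Ar}, it is one of the six forms in
the statement.
\end{proof}

Some restriction on $\f g$ is needed, as we show now for $\mathrm{F\,I}$. We do
not decide here whether each of the other five forms gives a similar example.

\begin{exam}
Let $\f g$ be the split form of $F_4$, and let $E$ define the grading attached
to the short simple root that is adjacent to a long one. Then
$\f g_0=\mathbb RE\oplus\f{sl}(3,\mathbb R)\oplus\f{sl}(2,\mathbb R)$. Take for
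$\f h$ a maximally compact Cartan subalgebra of $\f g_0$. Let
$\omega_1,\omega_2,\omega_3$ and $\pm\nu$ be the weights of the standard
representations of the two simple factors. Let $\theta$ be the linear form that
vanishes on these factors and has $\theta(E)=1$. Then
\[
\bar\theta=\theta,\qquad\bar\omega_1=\omega_2,\qquad\bar\omega_3=\omega_3,
\qquad\bar\nu=-\nu ,
\]
and the $20$ roots of negative degree are
\[
-\theta+\omega_i\pm\nu,\qquad -2\theta-\omega_i,\qquad
-2\theta-\omega_i\pm2\nu,\qquad-3\theta\pm\nu,\qquad-4\theta+\omega_i .
\]
Define $\f q$ by \eqref{eq:Q}, with
\[
\theta(A)=2,\qquad(\omega_1,\omega_2,\omega_3)(A)=(2,-2,0),\qquad\nu(A)=1 .
\]
Exactly two roots of negative degree belong to $\Q$, namely
\[
\alpha=-\theta+\omega_1+\nu,\qquad\beta=-2\theta-\omega_2+2\nu .
\]
The sums $\alpha+\bar\alpha=-2\theta-\omega_3$ and
$\beta+\bar\beta=-4\theta+\omega_3$ are in $\R\setminus\Q$. Each of
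$\alpha,\beta$ is the only root of $\Q$ of its degree, so both are convex. Thus
$E$ is a convex grading of order $2$.

For every root $\gamma$ we have $(\gamma+\bar\gamma)(A)=4\gamma(E)$. So if
$\gamma(E)\ge0$, one of $\gamma,\bar\gamma$ is a nonconvex root of $\Q$. Hence
any convex grading is nonnegative on all these roots. It is then a positive
integer multiple of $E$, and has order at least $2$.

Therefore \emph{$M$ has the extension property, but is not subelliptic}. Only
$\pm\beta$ vanish on $A$, so $\dim_{\mathbb C}\f M=23$. There are $16$ roots
outside $\Q\cup\bar\Q$, so $M$ has $CR$ dimension $7$ and $CR$
codimension~$16$.

The sufficient condition of \cite[\S3]{NP2} does not apply to $M$. It asks that
$TM$ be spanned by $HM$ and its iterated commutators with the real and
imaginary parts of $(0,1)$ fields that occur in relations
$\sum[L_j,\bar L_j]=\bar L_0-L_0$. The components of such a relation along
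$\beta+\bar\beta$ and $\alpha+\bar\alpha$ force the $L_j$, and then $L_0$, to
be tangent to the foliation defined by $\f g_{\ge0}$. So the commutators stay
in the proper distribution defined by $\f g_{\ge-2}$.
\end{exam}

\section{Local and global extension on minimal orbits}

Let now $M$ be the minimal orbit. By \cite[\S6]{AMN1} we can take $\f h$ with
maximal vector part, so that $\f b_\eta\simeq\f{su}(2)$ for every imaginary
root $\eta$. There is a basis of $\R$ for which conjugation preserves the
positivity of the nonimaginary roots, and $\Q$ consists of the positive roots
and of the negative roots whose support does not meet a set $\Phi$ of
cross-marked simple roots. Conjugation is the product of the involution
$\varepsilon_C$ of the Satake diagram and of reflections in imaginary roots.
The orbit is of finite type if and only if no white root $\psi$ has both $\psi$
and $\varepsilon_C\psi$ in $\Phi$ (\cite[Theorem 9.1]{AMN1}). We number the
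simple roots as in the Appendix of \cite{AMN1}.

\begin{lem}\label{lem:sign}
Let $\delta=\alpha+\bar\alpha$ be a root, and $\eta$ an imaginary root with
$\delta\pm\eta\notin\R$. Then $T_{s_\eta\alpha}$ is a positive multiple of
$T_\alpha$.
\end{lem}
\begin{proof}
The reflection $s_\eta$ is induced by an element of $\mathbf B_\eta$. This
element commutes with conjugation and acts trivially on $\hf g^\delta$.
\end{proof}

The minimal orbits satisfying the sufficient condition of \cite{AHNP1} were
classified in \S7 of that paper. We derive the list below directly from our
criteria. Its new content is that, on the orbits that are left out, all the
properties actually fail.

\begin{thm}\label{thm:min}
Let $\f g$ be simple and $M$ minimal. Then subellipticity and the conditions of
Theorem \ref{thm:ext} are all equivalent. They hold if and only if $M$ is of
finite type and its diagram is none of the following:
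\[
\begin{array}{lll}
\mathrm{A\,IIIa,\ A\,IV}&\f{su}(p,q),\ p<q,&
\Phi\cap\{\alpha_p,\alpha_q\}\ne\emptyset;\\[2pt]
\mathrm{D\,IIIb}&\f{so}^*(2\ell),\ \ell\text{ odd},&
\Phi\cap\{\alpha_{\ell-1},\alpha_\ell\}\ne\emptyset;\\[2pt]
\mathrm{E\,III}&&\Phi\cap\{\alpha_1,\alpha_6\}\ne\emptyset;\\[2pt]
\mathrm{C\,IIa}&\f{sp}(p,\ell-p),\ 2p<\ell,&
\alpha_{2p-1},\alpha_j\in\Phi\text{ for some }j>2p;\\[2pt]
\mathrm{F\,II}&&\alpha_3\in\Phi .
\end{array}
\]
\end{thm}
\begin{proof}
If $M$ is not of finite type, it has a convex grading of order $0$. Assume that
it is of finite type. It suffices to show that a convex grading can exist only
in the listed cases, and that in these cases the conditions of Theorem
\ref{thm:ext} fail.

Let $E$ be convex. The positive roots belong to $\Q$ and are not convex, so
their degrees are nonnegative. Take a simple root $\psi$ of positive degree. It
is white, and $\varepsilon_C\psi$ has the same degree. By finite type we can
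assume that $\psi\notin\Phi$. Then $-\psi\in\Q$ is convex, and in particular
$\delta=\psi+\bar\psi$ is a root. So twice the restriction of $\psi$ is a
restricted root. By the tables in \cite{Ar}, $\f g$ has one of the five listed
types, and $\{\psi,\varepsilon_C\psi\}$ is, respectively,
\[
\{\alpha_p,\alpha_q\},\quad\{\alpha_{\ell-1},\alpha_\ell\},\quad
\{\alpha_1,\alpha_6\},\quad\{\alpha_{2p}\},\quad\{\alpha_4\}.
\]
We treat both implications case by case.

\smallskip\noindent$\boxed{\mathrm{A\,IIIa,\ A\,IV,\ D\,IIIb,\ E\,III}}$\quad
The restriction of $\delta$ has multiplicity one, so $\delta\pm\eta\notin\R$
for all imaginary $\eta$. By Lemma \ref{lem:sign}, $T_{-\varepsilon_C\psi}$ is
a positive multiple of $T_{-\bar\psi}$, and hence a negative multiple of
$T_{-\psi}$. The convexity of $-\psi$ forces $\varepsilon_C\psi\in\Phi$.

Conversely, in the listed cases $M$ carries nonconstant $CR$ functions, pulled
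back from one of the $CR$ separable orbits of \cite[Theorem 14.1]{AMN1}. As $M$
is compact and connected, the strong maximum modulus principle fails.

\smallskip\noindent$\boxed{\mathrm{C\,IIa}}$\quad
In the usual coordinates, $\bar e_{2h-1}=e_{2h}$ for $h\le p$ and
$\bar e_j=-e_j$ for $j>2p$. We have $\psi=e_{2p}-e_{2p+1}$ and
$\delta=e_{2p-1}+e_{2p}$. The reflection in $2e_{2p+1}$ takes $\bar\psi$ to
$\psi+\alpha_{2p-1}$. By Lemma \ref{lem:sign} and convexity,
$-\psi-\alpha_{2p-1}\notin\Q$, that is $\alpha_{2p-1}\in\Phi$. The root
$-2e_{2p}$ has negative degree and cannot be convex. So it is not in $\Q$, and
$\alpha_j\in\Phi$ for some $j>2p$.

Conversely, with these cross-marks the negative roots of $\Q$ that involve
$\alpha_{2p}$ have the form $e_k-e_{2p}$, with $k>2p$. They are convex, by Lemma
\ref{lem:sign} applied to the roots $\eta=e_k-e_{k'}$. So the coefficient of
$\alpha_{2p}$ defines a convex grading of order $1$.

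\smallskip\noindent$\boxed{\mathrm{F\,II}}$\quad
Here $\bar e_1=e_1$ and $\bar e_j=-e_j$ for $j>1$. We have $\alpha_3=e_4$,
$\psi=\frac12(e_1-e_2-e_3-e_4)$ and $\delta=e_1$. The reflection in $e_2+e_3$
takes $\bar\psi$ to $\psi+\alpha_3$. As before, $\alpha_3\in\Phi$.

Conversely, if $\alpha_3\in\Phi$, then $-\alpha_4$ is the only negative root of
$\Q$ that involves $\alpha_4$. So the coefficient of $\alpha_4$ defines a convex
grading of order $1$.
\end{proof}

The orbits of finite type in the last two lines of the list have only constant
global $CR$ functions (\cite[\S14]{AMN1}). Our last result shows that the
obstruction to extension on these orbits is purely local.

\begin{thm}
For a minimal orbit $M$ the following are equivalent:
\begin{itemize}
\item[(i)] every smooth $CR$ function on $M$ is constant;
\item[(ii)] for every holomorphic vector bundle defined near $M$, every
continuous $CR$ section over $M$ extends holomorphically to a neighborhood
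of~$M$.
\end{itemize}
\end{thm}
\begin{proof}
Assume (ii), and let $u\ne0$ be a smooth $CR$ function. We normalize it so that
$\max|u|=u(p)=1$. All the functions $(1-u)^{1/n}$ are real analytic, and $u=1$
follows as in the proof of Theorem \ref{thm:ext}.

Assume (i), and let $\Sigma,W,\f t$ be attached to a global continuous $CR$
section as in \S7. We must show that $\f t=\hf g$. If not, take a simple ideal
$\f g'\not\subset\f t$. The corresponding factor $M'$ of $M$ has a convex
grading, by Proposition \ref{prop:key}. All its $CR$ functions are constant, so
by \cite[\S14]{AMN1} it is of finite type and does not belong to the first three
lines of Theorem \ref{thm:min}. Hence $\f g'$ has type $\mathrm{C\,IIa}$ or
$\mathrm{F\,II}$.

Let $\alpha\in\Q$ be a root of $\hf g'$ such that $\delta=\alpha+\bar\alpha$ is
a root. Then $\delta=\pm(e_{2h-1}+e_{2h})$ in the first case, and
$\delta=\pm e_1$ in the second. Put $\eta=\alpha_{2h-1}$ or $\eta=\alpha_3$,
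respectively. This is an imaginary root of $\Q$, and the string
$\delta-\eta,\delta,\delta+\eta$ gives an irreducible $3$-dimensional
representation of $\mathbf B_\eta$. An element of $\mathbf B_\eta$ inducing
$s_\eta$ therefore takes $T_\alpha$ to $-T_\alpha$.

The section is global, so $\Sigma$ is closed in $T^*\G$ minus the zero section.
By Lemma \ref{lem:t}(ii) and connectedness, $\Sigma$ and $W$ are invariant under
the whole group $\mathbf B_\eta$. Lemma \ref{lem:t}(i) then gives
$\xi(T_\alpha)=0$ for all $\xi\in W$, that is $T_\alpha\in\f t$.

It follows from Lemma \ref{lem:t} that $(\f q+\bq)\cap\hf g'$ normalizes
$\f t$. By finite type, so does $\hf g'$. As $\hf h\subset\f t$, we get
$\hf g'\subset\f t$, a contradiction.
\end{proof}

\end{document}
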